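\documentclass[oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle_\eps}
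\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[The Mach number threshold for Darcy's law]{The Mach number threshold for Darcy's law for a compressible fluid in dilute perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in a three-dimensional domain with periodic holes of size $\eps^\alpha$ and spacing $\eps$, where $1<\alpha<3$. The pressure is $\eps^{-\beta}\rho^\gamma$ with $\beta\ge0$ and $\gamma>\frac32$. We derive Darcy's law whenever $\beta>\max\{2\alpha-3,\,3(\alpha-\gamma)\}$. For $\alpha<\frac32$ this includes $\beta=0$, where the limit is a porous medium equation, and proves a conjecture of H\"ofer, Kowalczyk and Schwarzacher for all $\gamma>\frac32$. We also show that Darcy's law with the Stokes resistance fails for $3(\alpha-\gamma)<\beta\le2\alpha-3$. Hence our condition is optimal if $\gamma>1+\frac\alpha3$, in particular if $\gamma\ge2$. The proofs rest on an identity for the pressure at the scale of the holes.
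\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and description of the main results}

Throughout, $\Omega\subset\R^3$ is a smooth bounded domain and $\eps>0$ runs through a null sequence. The reference particle $K$ is the closure of a nonempty smooth open set. We assume that it lies in the open unit ball $B_1$ and that $B_1\setminus K$ is connected. Tile $\R^3$ periodically by translates of $\eps Q$, where $Q=(-1,1)^3$, and let $P_i^\eps=x_i^\eps+\eps Q$ be the tiles contained in $\Omega$. For $\alpha\in(1,3)$ put
\[
\Oe=\Omega\setminus\bigcup_i\,(x_i^\eps+\eps^\alpha K),\qquad \sigma_\eps=\eps^{\frac{3-\alpha}2}.
\]
Given $\gamma>\frac32$ and $\beta\ge0$, the density $\rho_\eps$ and the velocity $u_\eps$ solve
\begin{equation}\label{NS}
\begin{cases}
\sigma_\eps^2\partial_t(\rho_\eps u_\eps)+\dv(\rho_\eps u_\eps\otimes u_\eps)-\Delta u_\eps-\nabla\dv u_\eps+\eps^{-\beta}\nabla\rho_\eps^\gamma=\rho_\eps f+g,\\
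\sigma_\eps^2\partial_t\rho_\eps+\dv(\rho_\eps u_\eps)=0
\end{cases}
\end{equation}
in $(0,T)\times\Oe$, with $u_\eps=0$ on $\partial\Oe$, initial density $\rho_{\eps0}$ and initial momentum $\rho_{\eps0}u_{\eps0}$.

H\"ofer, Kowalczyk and Schwarzacher \cite[Theorem 2.3]{HKS} proved that $\rho_\eps$ tends to a constant $\rho_0$ and that $\sigma_\eps^{-2}u_\eps$ converges weakly to the solution of Darcy's law
\begin{equation}\label{Darcy}
\Rcal u=\rho_0f+g-\nabla p,\qquad \dv u=0,\qquad u\cdot n|_{\partial\Omega}=0,
\end{equation}
where $\Rcal$ is the Stokes resistance matrix \eqref{defR}. They assume
\begin{equation}\label{old}
\beta>\tfrac32(\gamma+2)(\alpha-1),\quad\text{and also}\quad
\beta>\max\{2\gamma(3-\alpha),\,3(\alpha-1)+\gamma(\alpha+3)\}\ \text{ if }\gamma<2.
\end{equation}
For $\beta=0$, $\alpha<\frac32$ and $\gamma>\frac32$ they conjectured \cite[Conjecture 1.1]{HKS} that the limit is
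\begin{equation}\label{PME}
\partial_t\rho+\dv(\rho u)=0,\qquad \Rcal u=\rho f+g-\nabla\rho^\gamma\ \text{ on }\{\rho>0\},
\end{equation}
with no flux through $\partial\Omega$.

We replace \eqref{old} by
\begin{equation}\label{new}
\beta>\max\{2\alpha-3,\ 3(\alpha-\gamma)\}.
\end{equation}
Under this condition the limit is \eqref{Darcy} if $\beta>0$ and \eqref{PME} if $\beta=0$ (Theorem~\ref{thm1}). For $\alpha<\frac32$ the right-hand side of \eqref{new} is negative, so the conjecture holds in its whole range. For $\gamma\ge1+\frac\alpha3$ the condition reads $\beta>2\alpha-3$. Theorem~\ref{thm2} shows that $2\alpha-3$ is a true threshold. For well-prepared data the velocities converge strongly above it. For $3(\alpha-\gamma)<\beta\le2\alpha-3$ the holes dissipate strictly less energy than Darcy's law predicts.

\subsection{Heuristics leading to the threshold}

The matrix $\Rcal$ is computed from the incompressible Stokes flow past one particle. It can be expected in the limit only if compression and inertia are negligible near the holes.

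The velocity is of order $\sigma_\eps^2$, so the viscous stress at a hole is of order $\sigma_\eps^2\eps^{-\alpha}$. The pressure balances this stress if $\rho_\eps^\gamma$ varies by
\[
\delta=\eps^\beta\sigma_\eps^2\eps^{-\alpha}=\eps^{\beta-(2\alpha-3)}.
\]
For $\beta=0$, the condition $\delta\to0$ is the one behind the conjecture in \cite{HKS}. If $\delta\to0$, the density should be constant around each hole. If $\delta=1$, a Stokes flow would force the density to vary along streamlines, which contradicts its incompressibility. If $\delta\to\infty$, a Stokes flow would require a negative pressure behind the particle.

The Reynolds number at a hole is $\sigma_\eps^2\eps^\alpha\rho_\eps=\eps^3\rho_\eps$. The energy bound allows densities up to $\eps^{(\beta-3\alpha)/\gamma}$ on a ball of radius $\eps^\alpha$. The condition $\beta>3(\alpha-\gamma)$ keeps the Reynolds number small even then.

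\subsection{Previous results}

For steady incompressible flow, Darcy's law is due to Tartar \cite{Tar} when $\alpha=1$ and to Allaire \cite{All} when $1<\alpha<3$. Allaire also obtained Brinkman's law for $\alpha=3$ and showed that smaller holes have no effect. A Darcy law for incompressible fluids of variable density is derived in \cite{BOP}.

For compressible flow with $\alpha=1$, Masmoudi \cite{Mas} obtained the porous medium equation for $\gamma\ge3$. Heat conducting fluids are treated in \cite{FNT}. H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} proved convergence rates for $\gamma\ge2$. Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN} used unfolding to reach $\gamma>\frac95$ for conservative forces. Sufficiently small holes again leave the equations unchanged \cite{DFL,LS,OP,CO}. In the critical regime, Brinkman's law has been obtained in combination with a low Mach number limit \cite{BO,BLMO}.

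For $1<\alpha<3$ we know of no result on \eqref{NS} beyond \cite{HKS}. The problem with a compressible limit is listed as open in \cite{HNO}, where it is also explained why the relative energy argument of that paper does not extend to $\alpha>1$.

\subsection{Significance and open problems}

As far as we know, Theorem~\ref{thm1} is the first derivation of a compressible Darcy law for holes of vanishing volume fraction. It allows vacuum and arbitrary bounded forces, and it needs no regularity of the limit. The gain for $\beta>0$ is also substantial. For $\alpha=2$, condition \eqref{old} requires $\beta>6$ if $\gamma=2$ and $\beta>\frac{34}3$ if $\gamma=\frac53$, whereas \eqref{new} requires $\beta>1$ in both cases.

In \cite{HKS} the compressibility error at the holes is bounded by a global norm of the density fluctuation. We instead magnify the solution around every hole and identify the density there from the momentum equation (Proposition~\ref{prop:local}). The test function is a local inverse divergence of a bounded function of the density, plus a radial field that connects the hole with the bulk of its cell. This gives convergence of the magnified density in measure, which suffices for the renormalized continuity equation. For $\gamma<2$ the work of the force $\rho_\eps f$ is not controlled by the energy. We close the energy estimate together with a pressure estimate that is truncated at an $\eps$-dependent height (Lemma~\ref{lem:apriori}).

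Several tools are taken from earlier work. The magnification is the unfolding for small holes of \cite{Cas,CDGO}. Our inverse divergence is a variant of those in \cite{DFL,LS}, and the splitting of the pressure is that of \cite{HKS}. Testing with the inverse divergence of a function of the density comes from the existence theory \cite{Lio,FNP}, and improved pressure estimates are used for $\alpha=1$ in \cite{Mas,FNT,GBNN}. Compactness of densities by doubling the variables with a kernel appears, in a much more elaborate form, in \cite{BJ}.

We do not cover the range $2\alpha-3<\beta\le3(\alpha-\gamma)$, which is nonempty only if $\frac32<\gamma<1+\frac\alpha3$. We do not identify the law that replaces Darcy's for $\beta\le2\alpha-3$. We obtain no rates, and for $\beta=0$ the convergence is along subsequences.

\subsection{Organization of the paper}

Section~\ref{sec:results} states the results and Section~\ref{sec:prep} provides the tools. Section~\ref{sec:hom} contains the a priori estimates and the proof of Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec:sharp}.

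\section{Statement of the main results}\label{sec:results}

\subsection{Notation}

Functions on $\Oe$ or $\Omega$ are extended by zero without change of notation. We write $\Omega_T=(0,T)\times\Omega$ and $Y=\R^3\setminus K$. The spatial $L^r$ norm is $\|\cdot\|_r$, and $L^qL^r$ stands for $L^q$ in time with values in $L^r$. The subspace of mean-free functions is $L^r_0$, and $C_w$ denotes weak continuity in time. For a matrix $A$ let $\Sb A=A+(\tr A)I$. The mean over $\Oe$ is $\av{\cdot}$, and
\[
p_\eps=\eps^{-\beta}\big(\rho_\eps^\gamma-\av{\rho_\eps^\gamma}\big)\quad\text{in }\Oe.
\]
Finally, $\Ccal$ is the set of all $b\in C^1([0,\infty))$ that are constant for large arguments.

\subsection{Weak solutions}

Let $f,g\in L^\infty(\Omega_T)$. We work with the rescaled velocity
\[
v_\eps=\sigma_\eps^{-2}u_\eps.
\]
With $\mu_\eps=\av{\rho_{\eps0}}$, the energy is
\[
\Ecal_\eps=\int_{\Oe}\frac{\sigma_\eps^4}2\rho_\eps|v_\eps|^2+\eps^{-\beta}H_\eps(\rho_\eps),\qquad
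H_\eps(z)=\frac{z^\gamma-\mu_\eps^\gamma-\gamma\mu_\eps^{\gamma-1}(z-\mu_\eps)}{\gamma-1}\ge0.
\]
Let $\Ecal_{\eps0}$ be the energy of the data. A \emph{weak solution} consists of $0\le\rho_\eps\in C_w([0,T];L^\gamma(\Oe))$ with $\rho_\eps(0)=\rho_{\eps0}$ and $u_\eps\in L^2(0,T;H^1_0(\Oe))$ with the following properties. The system \eqref{NS} holds in distributions. For all $b\in\Ccal$,
\begin{equation}\label{ren}
\partial_t\rho_\eps+\dv(\rho_\eps v_\eps)=0,\qquad
\partial_tb(\rho_\eps)+\dv(b(\rho_\eps)v_\eps)=\big(b(\rho_\eps)-\rho_\eps b'(\rho_\eps)\big)\dv v_\eps
\end{equation}
in $\mathcal D'((0,T)\times\R^3)$; in particular, mass is conserved. For almost every $t$,
\begin{equation}\label{energy}
\Ecal_\eps(t)+\sigma_\eps^2\int_0^t\!\!\int_{\Oe}\Sb\nabla v_\eps:\nabla v_\eps\le\Ecal_{\eps0}+\int_0^t\!\!\int_{\Oe}(\rho_\eps f+g)\cdot v_\eps.
\end{equation}
Such solutions exist for all $\gamma>\frac32$ and all data of finite energy; see \cite{FNP} and \cite[Chapter 7]{NS}. The second equation in \eqref{ren} is not listed in \cite{HKS}, but it is part of the existence theorem quoted there. For $\gamma\ge2$ it follows from the first.

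We assume
\begin{equation}\label{data}
\sup_\eps\Ecal_{\eps0}<\infty,\qquad \rho_{\eps0}\weak\rho_0\ \text{ in }L^\gamma(\Omega),\qquad\rho_0\not\equiv0.
\end{equation}
Note that $H_\eps(z)$ is comparable to $(z^{\gamma/2}-\mu_\eps^{\gamma/2})^2$. Thus, for $\beta>0$, the limit $\rho_0$ is a positive constant, and \eqref{data} is the hypothesis of \cite{HKS} together with the bound on the initial kinetic energy used there.

\subsection{Main result on the validity of Darcy's law}

\begin{theorem}\label{thm1}
Let $\alpha\in(1,3)$, $\gamma>\frac32$ and $\beta\ge0$ satisfy
\begin{equation}\label{inertia}
\beta>3(\alpha-\gamma).
\end{equation}
Let $(\rho_\eps,u_\eps)$ be weak solutions whose data satisfy \eqref{data}.

\smallskip\noindent
{\rm(i)} There are $r\in(1,2)$, a decomposition $p_\eps=p_{\eps,1}+p_{\eps,2}$ and a subsequence such that
\begin{alignat*}{2}
\rho_\eps&\to\rho\quad&&\text{strongly in }L^\gamma(\Omega_T)\text{ and in }C_w([0,T];L^\gamma(\Omega)),\\
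\sigma_\eps^{-2}u_\eps&\weak u&&\text{weakly in }L^2(\Omega_T),\\
p_{\eps,1}&\to0&&\text{strongly in }H^{-1}(0,T;L^r(\Omega)),\\
p_{\eps,2}&\weak p&&\text{weakly in }L^2(\Omega_T).
\end{alignat*}
Every such limit satisfies $\rho\in L^2(\Omega_T)$, $p\in L^2(0,T;H^1(\Omega))$, $\int_\Omega p=0$ and
\begin{equation}\label{cont}
\partial_t\rho+\dv(\rho u)=0\ \text{ in }\mathcal D'((0,T)\times\R^3),\qquad\rho(0)=\rho_0.
\end{equation}
If $\beta=0$, then $p=\rho^\gamma-\fint_\Omega\rho^\gamma$. If $\beta>0$, then $\rho_\eps\to\rho=\rho_0$ in $L^\infty(0,T;L^\gamma(\Omega))$.

\smallskip\noindent
{\rm(ii)} If moreover $\beta>2\alpha-3$, then
\begin{equation}\label{law}
\Rcal u=\rho f+g-\nabla p\quad\text{a.e. on }\{\rho>0\}.
\end{equation}
For $\beta>0$ the whole sequence then converges, and $(u,p)$ is the unique solution of \eqref{Darcy} with $\int_\Omega p=0$.
\end{theorem}

Since \eqref{cont} holds across $\partial\Omega$, it contains the no-flux condition in the weak form $\rho u\cdot n=0$. We obtain \cite[Conjecture 1.1]{HKS} as a special case.

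\begin{cor}
Let $1<\alpha<\frac32$, $\beta=0$ and $\gamma>\frac32$, and assume \eqref{data}. Along a subsequence, $\rho_\eps\to\rho$ in $L^\gamma(\Omega_T)$ and $\sigma_\eps^{-2}u_\eps\weak u$ in $L^2(\Omega_T)$. Here $\rho^\gamma\in L^2(0,T;H^1(\Omega))$, and $(\rho,u)$ solves \eqref{PME} with $\rho(0)=\rho_0$ and no flux through $\partial\Omega$.
\end{cor}

\subsection{Main result on the threshold}

We call the data \emph{well prepared} if either $\beta>0$ and $\Ecal_{\eps0}\to0$, or $\beta=0$, $\int\rho_{\eps0}|u_{\eps0}|^2\to0$ and $\rho_{\eps0}\to\rho_0$ strongly in $L^\gamma(\Omega)$.

\begin{theorem}\label{thm2}
In the setting of Theorem~\ref{thm1}, let the data be well prepared and let $(\rho,u,p)$ be a limit as in part {\rm(i)}. If $\beta=0$, assume in addition that $\rho$ and $1/\rho$ are bounded.

\smallskip\noindent
{\rm(i)} If $\beta>2\alpha-3$, then $\sigma_\eps^{-2}u_\eps\to u$ strongly in $L^2(\Omega_T)$.

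\smallskip\noindent
{\rm(ii)} If $\beta\le2\alpha-3$ and $u\not\equiv0$, then \eqref{law} is false. More precisely,
\begin{equation}\label{strict}
\int_{\Omega_T}(\rho f+g-\nabla p)\cdot u<\int_{\Omega_T}\Rcal u\cdot u.
\end{equation}
\end{theorem}

\begin{rem}
For example, take $\rho_{\eps0}=1$, $u_{\eps0}=0$, $f=0$ and $g=\Rcal u_*$, where $0\ne u_*\in C_c^\infty(\Omega)$ is divergence free. Then $(\rho,u,p)=(1,u_*,0)$ solves \eqref{cont} and \eqref{law}. If $3(\alpha-\gamma)<\beta\le2\alpha-3$, no subsequence of $(\rho_\eps,\sigma_\eps^{-2}u_\eps)$ converges weakly to $(1,u_*)$, since both sides of \eqref{strict} would be equal.
\end{rem}

\section{Preparations}\label{sec:prep}

From now on \eqref{inertia} is assumed, $\eps$ is small, and constants $C$ do not depend on $\eps$. We abbreviate
\[
a=\eps^\alpha,\qquad\lambda=\frac\eps a,\qquad m=\eps^\beta\le1,\qquad\sigma^2=\sigma_\eps^2=\frac{\eps^3}a,\qquad\delta=\frac{m\sigma^2}a.
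\]
Fix $\kappa\in(\frac32,3)$ with $\kappa\le\gamma$ and $\beta>3(\alpha-\kappa)$. If $\gamma<3$ we take $\kappa=\gamma$, and otherwise any $\kappa$ close to $3$. Define $s\in(3,\infty)$ and $\eta$ by
\begin{equation}\label{eta}
\frac1s=\frac23-\frac1\kappa,\qquad\eta=\sigma^2+\eps^3\Big(\frac m{a^3}\Big)^{1/\kappa}.
\end{equation}
Then $\lambda\to\infty$, $\eta\to0$ and $\eps^3\lambda=\eps\sigma^2\le\eta$. A prime on an exponent denotes its conjugate.

\subsection{Unfolding and Poincar\'e's inequality}

For a function $\varphi$ on $\Omega$ set
\[
\Ucal\varphi(x,y)=\varphi(x_i^\eps+ay)\quad\text{if }x\in P_i^\eps,\ y\in\lambda Q,
\]
and $\Ucal\varphi=0$ elsewhere in $\Omega\times\R^3$. Let $\bar\varphi$ be the mean of $\varphi$ over $P_i^\eps$ on each $P_i^\eps$, and zero outside the cells. The operators $\nabla$ and $\dv$ act on unfolded functions in the variable $y\in\lambda Q$, and the result is extended by zero. A change of variables gives
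\begin{equation}\label{unfold}
\int_\Omega\int_{\R^3}\Ucal\varphi=8\lambda^3\int_{\bigcup_iP_i^\eps}\varphi,\qquad
\int_\Omega\int_{\R^3}|\nabla\Ucal\varphi|^2=8\sigma^2\int_{\bigcup_iP_i^\eps}|\nabla\varphi|^2.
\end{equation}
We write $B_i^\eps=x_i^\eps+aB_1$.

\begin{lem}
If $W\in H^1(\lambda Q)$ vanishes on $K$ and has mean $W_0$, then
\begin{equation}\label{SP}
|W_0|+\|W-W_0\|_{L^6(\lambda Q)}\le C\|\nabla W\|_{L^2(\lambda Q)}.
\end{equation}
If $v\in H^1_0(\Oe)$, then
\begin{equation}\label{Poinc}
\|v\|_{L^6(B_i^\eps)}\le C\|\nabla v\|_{L^2(P_i^\eps)},\qquad\|v-\bar v\|_2\le C\eps\|\nabla v\|_2,\qquad\|v\|_2\le C\sigma\|\nabla v\|_2.
\end{equation}
\end{lem}

\begin{proof}
The Sobolev--Poincar\'e inequality on cubes is scale invariant, and $|K|^{1/6}|W_0|=\|W-W_0\|_{L^6(K)}$. This proves \eqref{SP} and, after scaling, the first bound in \eqref{Poinc}. The second is Poincar\'e's inequality in the cells and in a layer of width $C\eps$ along $\partial\Omega$. The third, known from \cite{All}, follows because $\eps\le\sigma$ and $\|\bar v\|_2\le C\sigma\|\nabla v\|_2$ by \eqref{unfold} and \eqref{SP}.
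\end{proof}

\subsection{The Bogovski\u{\i} operator in the perforated domain}

On a bounded Lipschitz domain $D$ there is a linear operator $\Bcal_D:L^r_0(D)\to W^{1,r}_0(D)$, the same for all $r\in(1,\infty)$, such that $\dv\Bcal_Dh=h$ and
\begin{equation}\label{Bog}
\|\nabla\Bcal_Dh\|_r\le C\|h\|_r,\qquad
\|\Bcal_Dh\|_r\le C\sup\Big\{\int_Dh\varphi:\ \varphi\in C^\infty(\overline D),\ \|\nabla\varphi\|_{L^{r'}(D)}\le1\Big\};
\end{equation}
see \cite{GHH} and \cite[Theorem 10.11]{FN}. The constants do not change when $D$ is translated or dilated.

\begin{lem}\label{lem:Bog}
There is a linear operator $\Bcal_\eps:L^r_0(\Oe)\to W^{1,r}_0(\Oe)$, the same for all $r\in(1,\infty)$, with $\dv\Bcal_\eps h=h$ and the following properties for $h\in L^2_0(\Oe)$.

\smallskip\noindent
{\rm(i)} $\|\Bcal_\eps h\|_2+\sigma\|\nabla\Bcal_\eps h\|_2\le C\big(\|h\|_{H^1(\Omega)^*}+\sigma\|h\|_2\big)$.

\smallskip\noindent
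{\rm(ii)} If $h=\dv G+k$ in $\mathcal D'(\R^3)$ with $G\in L^6(\Oe)$ and $k\in L^2(\Oe)$, then $\|\Bcal_\eps h\|_6\le C(\|G\|_6+\|k\|_2)$. In particular, $\|\Bcal_\eps h\|_6\le C\|h\|_2$.

\smallskip\noindent
{\rm(iii)} Let $r>3$, $v\in H^1_0(\Oe)$ and $0\le\rho\le\Lambda+\rho^\sharp$ with $\|\rho^\sharp\|_\kappa\le\Lambda m^{1/\kappa}$. Then
\[
\sigma^2\int_{\Oe}\rho|v|^2|\nabla\Bcal_\eps h|\le C_r\Lambda\,\|\nabla v\|_2^2\,\big(\sigma^2\|h\|_s+\eta\|h\|_r\big).
\]
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(B_1)$ with $\chi=1$ near $K$. Put $\chi_i=\chi((\cdot-x_i^\eps)/a)$ and $A_i=x_i^\eps+a(B_1\setminus K)$. With $\Phi=\Bcal_\Omega h$ define
\[
\Bcal_\eps h=\Big(1-\sum_i\chi_i\Big)\Phi+\sum_i\Bcal_{A_i}h_i,\qquad h_i=\dv(\chi_i\Phi)=\chi_ih+\nabla\chi_i\cdot\Phi.
\]
The function $h_i$ has zero integral over $B_i^\eps$ and vanishes on the hole, so it is mean free on $A_i$. Thus $\Bcal_\eps h$ is well defined and has divergence $h$. It equals $\Phi$ outside the balls $B_i^\eps$, and
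\begin{equation}\label{Bloc}
\|\nabla\Bcal_\eps h\|_{L^r(A_i)}\le C\big(\|\nabla\Phi\|_{L^r(B_i^\eps)}+a^{-1}\|\Phi\|_{L^r(B_i^\eps)}\big),\qquad1<r<\infty.
\end{equation}

(i) Write $\Phi=\bar\Phi+(\Phi-\bar\Phi)$. The H\"older and Sobolev--Poincar\'e inequalities give
\[
\|\Phi\|_{L^2(B_i^\eps)}\le C\lambda^{-3/2}\|\Phi\|_{L^2(P_i^\eps)}+Ca\|\nabla\Phi\|_{L^2(P_i^\eps)}.
\]
Since $\sigma a^{-1}\lambda^{-3/2}=1$, we get $\sigma\|\nabla\Bcal_\eps h\|_2\le C(\|\Phi\|_2+\sigma\|\nabla\Phi\|_2)$. Now use \eqref{Bog} and \eqref{Poinc}.

(ii) By \eqref{Bog} and the embedding $W^{1,6/5}\subset L^2$, we have $\|\Phi\|_6\le C(\|G\|_6+\|k\|_2)$. A smooth $\varphi$ with zero mean on $A_i$ satisfies $a^{-1}\|\varphi\|_{L^{6/5}(A_i)}+\|\varphi\|_{L^2(A_i)}\le C\|\nabla\varphi\|_{L^{6/5}(A_i)}$, and
\[
\int_{A_i}h_i\varphi=\int_{A_i}-G\cdot\nabla(\chi_i\varphi)+k\chi_i\varphi+\varphi\nabla\chi_i\cdot\Phi.
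\]
Hence $\|\Bcal_{A_i}h_i\|_6\le C(\|G\|_{L^6(A_i)}+\|k\|_{L^2(A_i)}+\|\Phi\|_{L^6(A_i)})$. Sum the sixth powers and use $\ell^2\subset\ell^6$.

(iii) We apply H\"older's inequality with exponents $\kappa,3,s$. The region outside the balls contributes at most $C\Lambda\sigma^2\|\nabla v\|_2^2\|h\|_s$. Since $\|\Phi\|_\infty\le C_r\|h\|_r$ and $\frac3s-1=1-\frac3\kappa$, the bound \eqref{Bloc} gives
\[
\|\nabla\Bcal_\eps h\|_{L^s(A_i)}\le C_r\big(\|h\|_s+a^{1-3/\kappa}\|h\|_r\big).
\]
Moreover, $\|\rho\|_{L^\kappa(A_i)}\le C\Lambda(a^{3/\kappa}+m^{1/\kappa})$ and $\sum_i\|v\|^2_{L^6(A_i)}\le C\|\nabla v\|_2^2$. The claim follows because $\sigma^2a^{1-3/\kappa}(a^{3/\kappa}+m^{1/\kappa})\le\eta$.
\end{proof}

If $h$ depends on time and $\partial_th=\dv G+k$, we apply (ii) to the increments of $h$ and obtain
\begin{equation}\label{Bt}
\|\partial_t\Bcal_\eps h\|_6\le C(\|G\|_6+\|k\|_2)\quad\text{for a.e. }t.
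\end{equation}

\subsection{The Stokes flow past one particle}\label{sec:Stokes}

For $\xi\in\R^3$ let
\[
\Wcal_\xi=\{w:\ w-\xi\in L^6(\R^3),\ \nabla w\in L^2(\R^3),\ \dv w=0,\ w=0\text{ on }K\}.
\]
Let $\Wcal_\xi^c$ consist of the smooth $w\in\Wcal_\xi$ that vanish near $K$ and equal $\xi$ outside some ball. It contains $\curl(\frac12(1-\chi)\,\xi\times y)$. By \cite[Theorem III.5.1]{Gal}, $\Wcal_0^c$ is dense in $\Wcal_0$ for the norm $\|\nabla\cdot\|_2$. Hence $\Wcal_\xi^c$ is dense in $\Wcal_\xi$.

The following facts are classical \cite[Sections V.2 and V.3]{Gal}. There is exactly one $w_\xi\in\Wcal_\xi$ with $\int\nabla w_\xi:\nabla w=0$ for all $w\in\Wcal_0$. It has a pressure $q_\xi\in L^2(Y)$, so that
\begin{equation}\label{Stokes}
\int_Y\nabla w_\xi:\nabla\Phi=\int_Yq_\xi\dv\Phi\qquad\text{for all }\Phi\in H^1_0(Y).
\end{equation}
Both are smooth in $Y$ and linear in $\xi$. The positive definite matrix $\Rcal$ is defined by
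\begin{equation}\label{defR}
\Rcal\xi\cdot\xi'=\frac18\int_Y\nabla w_\xi:\nabla w_{\xi'}.
\end{equation}
The drag on $K$ is $8\Rcal\xi$, as in \cite{HKS}. As $|y|\to\infty$,
\[
w_\xi(y)=\xi+O(|y|^{-1}),\qquad q_\xi(y)=-\frac{8\Rcal\xi\cdot y}{4\pi|y|^3}+O(|y|^{-3}),
\]
and these expansions may be differentiated. Consequently, for $\xi\ne0$ and all large $\tau>0$,
\begin{equation}\label{wake}
q_\xi(\tau\xi)<0,\qquad(w_\xi\cdot\nabla q_\xi)(\tau\xi)>0.
\end{equation}

\subsection{An auxiliary lemma}

\begin{lem}\label{lem:Young}
Let $U\subset\R^n$ be open, $0\le R_\eps\in L^\gamma_{\rm loc}(U)$ and $\Pi\in L^1_{\rm loc}(U)$. Suppose that $(R_\eps^\gamma-\Pi)\,b(R_\eps)\to0$ in $\mathcal D'(U)$ for every $b\in\Ccal$. Then $\Pi\ge0$ and $R_\eps\to\Pi^{1/\gamma}$ locally in measure.
\end{lem}

\begin{proof}
The choice $b=1$ shows that $R_\eps^\gamma$ is bounded in $L^1_{\rm loc}$. So any Young measure $\nu$ generated by a subsequence of $R_\eps$ consists of probability measures on $[0,\infty)$. Let $b$ run through a countable dense subset of $C_c^1([0,\infty))$. Almost everywhere in $U$ we get $\int(z^\gamma-\Pi)b(z)\,d\nu(z)=0$ for all these $b$. Hence $\nu$ is concentrated on $\{z:z^\gamma=\Pi\}$. It is therefore the Dirac mass at $\Pi^{1/\gamma}$, which is the assertion.
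\end{proof}

\section{Homogenization of the compressible Navier--Stokes equations}\label{sec:hom}

In this section the hypotheses of Theorem~\ref{thm1} are in force. The condition $\beta>2\alpha-3$ enters only in the last proof.

\subsection{A priori estimates}

The momentum equation reads
\begin{equation}\label{mom}
\frac1m\int_{\Omega_T}\rho_\eps^\gamma\dv\varphi=\Ical_\eps(\varphi)+\Jcal_\eps(\varphi),
\end{equation}
where
\begin{align*}
\Ical_\eps(\varphi)&=-\sigma^4\int_{\Omega_T}\big(\rho_\eps v_\eps\cdot\partial_t\varphi+\rho_\eps v_\eps\otimes v_\eps:\nabla\varphi\big),\\
\Jcal_\eps(\varphi)&=\int_{\Omega_T}\big(\sigma^2\,\Sb\nabla v_\eps:\nabla\varphi-(\rho_\eps f+g)\cdot\varphi\big).
\end{align*}

\begin{lem}\label{lem:test}
Identity \eqref{mom} holds for all $\varphi\in L^\infty(0,T;W^{1,s}_0(\Oe))$ that vanish near $t=0$ and $t=T$ and satisfy $\partial_t\varphi\in L^1L^6$ and $\dv\varphi\in L^\infty(\Omega_T)$.
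\end{lem}

\begin{proof}
For fixed $\eps$ we have $\rho_\eps v_\eps\in L^\infty L^{6/5}$ and $\rho_\eps|v_\eps|^2\in L^1L^{s'}$. Thus, for $\theta\in C_c^\infty(0,T)$, the gradient of $\int\theta\rho_\eps^\gamma\,dt$ lies in $W^{-1,s'}(\Oe)$. By Ne\v{c}as' lemma (see \cite{AG}), the function itself lies in $L^{s'}(\Oe)$. So \eqref{mom} holds for $\theta(t)\varphi_0(x)$ with any $\varphi_0\in W^{1,s}_0(\Oe)$. By superposition it holds for the time mollifications $\varphi_n$ of $\varphi$. Finally, $\partial_t\varphi_n$ converges in $L^1L^6$, while $\nabla\varphi_n$ and $\dv\varphi_n$ converge weakly-$*$ in $L^\infty L^s$ and $L^\infty(\Omega_T)$, respectively.
\end{proof}

Since $\mu_\eps$ has a positive limit, there is $C_0\ge1$ with $z^\gamma\le CH_\eps(z)$ for $z\ge C_0$. With $\rho_\eps^\sharp=\rho_\eps\one_{\{\rho_\eps>C_0\}}$ we therefore have
\begin{equation}\label{split}
\rho_\eps\le C_0+\rho_\eps^\sharp,\qquad\|\rho_\eps^\sharp\|_\kappa^\kappa\le\|\rho_\eps^\sharp\|_\gamma^\gamma\le Cm\,\Ecal_\eps.
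\end{equation}
Define the continuous nondecreasing function
\[
N_\eps(\tau)=1+\Ecal_{\eps0}+\int_0^\tau\!\!\int_{\Oe}|(\rho_\eps f+g)\cdot v_\eps|.
\]
If $N_\eps(\tau)\le\Lambda$, then \eqref{energy} and \eqref{Poinc} give, with norms taken over $(0,\tau)$,
\begin{equation}\label{Lambda}
\|\Ecal_\eps\|_{L^\infty}+\|\rho_\eps\|^\gamma_{L^\infty L^\gamma}+\|v_\eps\|^2_{L^2L^2}+\sigma^2\|\nabla v_\eps\|^2_{L^2L^2}+\sigma^2\|v_\eps\|^2_{L^2L^6}\le C\Lambda.
\end{equation}
In the next two lemmas, $C$ is also independent of $\tau$ and $\Lambda$, while $C_\Lambda$ may depend on $\Lambda$.

\begin{lem}\label{lem:press}
Let $N_\eps(\tau)\le\Lambda$. Let $h\in L^\infty((0,\tau)\times\Oe)$ satisfy $\av h=0$ and $\partial_th=\dv G+k$ in $\mathcal D'((0,\tau)\times\R^3)$, where $G\in L^2(0,\tau;L^6(\Oe))$ and $k\in L^2(0,\tau;L^2(\Oe))$. Then
\begin{align*}
\int_0^\tau\!\!\int_{\Oe}\rho_\eps^\gamma h\le{}&C\int_0^\tau\!\!\int_{\Oe}\Big(\sigma^2|\nabla v_\eps||\nabla\Bcal_\eps h|+(1+\rho_\eps)|\Bcal_\eps h|\Big)\\
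&+C_\Lambda\Big(\sigma^2\|h\|_{L^\infty L^\infty}+\eta\|h\|_{L^\infty L^{2\gamma}}+\sigma^3\|G\|_{L^2L^6}+\sigma^3\|k\|_{L^2L^2}\Big).
\end{align*}
\end{lem}

\begin{proof}
Insert $\varphi=\psi\,\Bcal_\eps h$ in \eqref{mom}, where $\psi\in C_c^\infty(0,\tau)$, $0\le\psi\le1$ and $\int|\psi'|\le2$. The term $\Jcal_\eps$ gives the first line. Lemma~\ref{lem:Bog}(iii) with $r=2\gamma>3$ and \eqref{split} bound the convective term. Since $\|\rho_\eps v_\eps\|_{6/5}\le\|\sqrt{\rho_\eps}\|_3\|\sqrt{\rho_\eps}v_\eps\|_2\le C_\Lambda\sigma^{-2}$, the term containing $\psi'$ is at most $C_\Lambda\sigma^2\|h\|_{L^\infty L^2}$. The remaining term is at most
\[
\sigma^4\|\rho_\eps\|_{L^\infty L^{3/2}}\|v_\eps\|_{L^2L^6}\|\partial_t\Bcal_\eps h\|_{L^2L^6},
\]
to which we apply \eqref{Lambda} and \eqref{Bt}. Let $\psi\to1$ and recall that $m\le1$.
\end{proof}

Put $M=\sigma^{-3}$ and split
\[
\rho_\eps=\rho_\eps^{\rm lo}+\rho_\eps^{\rm hi},\qquad\rho_\eps^{\rm hi}=\rho_\eps\one_{\{\rho_\eps>M\}}.
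\]

\begin{lem}\label{lem:apriori}
We have $N_\eps(T)\le C$, so the quantities in \eqref{Lambda} are bounded on $(0,T)$. Moreover,
\begin{equation}\label{higher}
\|\rho_\eps^{\rm lo}\|_{L^{\gamma+1/2}(\Omega_T)}\le C,\qquad\int_{\Omega_T}\big((\rho_\eps^{\rm hi})^\gamma+\rho_\eps^{\rm hi}|v_\eps|\big)\to0.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $N_\eps(\tau)\le\Lambda$. Norms are taken over $(0,\tau)$.

\emph{Step 1: A truncated pressure estimate.}
Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(z)=z$ on $[0,1]$ and $\Theta$ constant on $[2,\infty)$. Then $b(z)=\sqrt{1+M\Theta(z/M)}-1$ belongs to $\Ccal$, and
\[
\sqrt{\min\{z,M\}}-1\le b(z)\le\sqrt z,\qquad|b(z)|+|zb'(z)|\le C\sqrt M.
\]
Take $h=b(\rho_\eps)-\av{b(\rho_\eps)}$ in $\Oe$. By \eqref{ren}, Lemma~\ref{lem:press} applies with $G=-b(\rho_\eps)v_\eps$ and $k=k_0-\av{k_0}$, where $k_0$ is the right-hand side of the second equation in \eqref{ren}. Conservation of mass gives $\|h\|_{L^\infty L^2}\le C$, with a constant independent of $\Lambda$. Furthermore,
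\[
\|h\|_{L^\infty L^{2\gamma}}\le C_\Lambda,\qquad\|h\|_{L^\infty L^\infty}\le C\sigma^{-3/2},\qquad\|G\|_{L^2L^6}+\|k\|_{L^2L^2}\le C_\Lambda\sigma^{-5/2}.
\]
Lemma~\ref{lem:Bog} gives $\sigma\|\nabla\Bcal_\eps h\|_2+\|\Bcal_\eps h\|_6\le C$. Hence the first line of the bound in Lemma~\ref{lem:press} is at most $C\Lambda$. The second is at most $C_\Lambda(\sigma^{1/2}+\eta)$. Since $\av{b(\rho_\eps)}\le C$ and $\int\rho_\eps^\gamma\le C\Lambda$, we obtain, for $\eps\le\eps_0(\Lambda)$,
\begin{equation}\label{J}
\int_0^\tau\!\!\int_{\Oe}\rho_\eps^\gamma\sqrt{\min\{\rho_\eps,M\}}\le C\Lambda.
\end{equation}

\emph{Step 2: The work of the force.}
As $\gamma+\frac12>2$, estimate \eqref{J} gives $\|\rho_\eps^{\rm lo}\|_{L^2L^2}\le C\Lambda^{2/(2\gamma+1)}$. As $2-\frac53\gamma\le-\frac12$,
\[
\|\rho_\eps^{\rm hi}\|_{6/5}^2\le\Big(M^{\frac65-\gamma}\int(\rho_\eps^{\rm hi})^\gamma\Big)^{5/3}\le C_\Lambda M^{-1/2}\int(\rho_\eps^{\rm hi})^\gamma.
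\]
By \eqref{J}, the time integral of $\int(\rho_\eps^{\rm hi})^\gamma$ is at most $C\Lambda M^{-1/2}$. Therefore
\begin{equation}\label{hi}
\int_0^\tau\!\!\int\rho_\eps^{\rm hi}|v_\eps|\le\|\rho_\eps^{\rm hi}\|_{L^2L^{6/5}}\|v_\eps\|_{L^2L^6}\le C_\Lambda M^{-1/2}\sigma^{-1}=C_\Lambda\sigma^{1/2}.
\end{equation}
Altogether,
\[
N_\eps(\tau)\le C\Lambda^\vartheta+C_\Lambda\sigma^{1/2},\qquad\vartheta=\frac12+\frac2{2\gamma+1}<1.
\]

\emph{Step 3: Continuation.}
Fix $\Lambda\ge2\sup_\eps N_\eps(0)$ so large that $C\Lambda^\vartheta\le\Lambda/4$. For small $\eps$ and every $\tau$, the bound $N_\eps(\tau)\le\Lambda$ then implies $N_\eps(\tau)\le\Lambda/2$. By continuity, $N_\eps(T)\le\Lambda/2$. Now \eqref{higher} follows from \eqref{J} and \eqref{hi} with $\tau=T$.
\end{proof}

Following \cite{HKS}, we define
\[
\langle p_{\eps,1},\phi\rangle=\Ical_\eps\big(\Bcal_\eps(\phi-\av\phi)\big),\qquad\langle p_{\eps,2},\phi\rangle=\Jcal_\eps\big(\Bcal_\eps(\phi-\av\phi)\big).
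\]
By Lemma~\ref{lem:test}, $\int_{\Omega_T}p_\eps\phi=\langle p_{\eps,1}+p_{\eps,2},\phi\rangle$ for all bounded $\phi\in C_c^1((0,T);L^s(\Omega))$. Lemma~\ref{lem:apriori} and Lemma~\ref{lem:Bog}, with $r=s$ in part (iii), yield
\begin{equation}\label{p12}
|\langle p_{\eps,1},\phi\rangle|\le C\eta\big(\|\partial_t\phi\|_{L^1L^2}+\|\phi\|_{L^\infty L^s}\big),\qquad|\langle p_{\eps,2},\phi\rangle|\le C\|\phi\|_{L^2L^2}.
\end{equation}
Thus $p_{\eps,1}\to0$ in $H^{-1}(0,T;L^{s'}(\Omega))$, and $p_{\eps,2}$ is bounded in $L^2(0,T;L^2_0(\Omega))$.

\subsection{The pressure at the scale of the holes}

We write $\iiint$ for the integral over $\Omega_T\times\R^3$ and set
\[
R_\eps=\Ucal\rho_\eps,\qquad V_\eps=\Ucal v_\eps,\qquad d_\eps(t,x)=\|\nabla V_\eps(t,x,\cdot)\|_2.
\]
By \eqref{unfold}, $d_\eps$ is bounded in $L^2(\Omega_T)$. By \eqref{SP}, $\|V_\eps\|_{L^6(B_L)}\le C_Ld_\eps$ for each fixed $L$. For every $x$, equation \eqref{ren} becomes
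\begin{equation}\label{renloc}
a\,\partial_tb(R_\eps)+\dv(b(R_\eps)V_\eps)=\big(b(R_\eps)-R_\eps b'(R_\eps)\big)\dv V_\eps\quad\text{in }(0,T)\times\lambda Q.
\end{equation}

\begin{lem}\label{lem:inert}
For almost every $(t,x)$ and every function $Z$ on $\lambda Q$,
\begin{align*}
\eps^3\int R_\eps|V_\eps|^2|Z|\,dy&\le C\eta\,d_\eps^2\,\big(\lambda^{-1}\|Z\|_1+\|Z\|_{\kappa'}+\|Z\|_s\big),\\
\eps^3\int R_\eps|V_\eps||Z|\,dy&\le C\eta\,d_\eps\,\big(\lambda^{-1}\|Z\|_1+\|Z\|_{\kappa'}+\|Z\|_6\big).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{split}, $R_\eps\le C_0+R^\sharp$ with $\eps^3\|R^\sharp\|_\kappa\le C\eps^3(m/a^3)^{1/\kappa}\le C\eta$. Write $V_\eps=\bar v_\eps+(V_\eps-\bar v_\eps)$ and use \eqref{SP}. H\"older's inequality bounds the two left-hand sides by
\begin{gather*}
Cd_\eps^2\big(\eps^3\|Z\|_1+\eps^3\|Z\|_{3/2}+\eta\|Z\|_{\kappa'}+\eta\|Z\|_s\big),\\
Cd_\eps\big(\eps^3\|Z\|_1+\eps^3\|Z\|_{6/5}+\eta\|Z\|_{\kappa'}+\eta\|Z\|_{s_1}\big),
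\end{gather*}
where $\frac1{s_1}=\frac56-\frac1\kappa$. Since $\frac32<\kappa'<s_1<6$ and $\eps^3\le\eta/\lambda$, the claim follows by interpolation.
\end{proof}

Fix a radial function $0\le\omega\in C_c^\infty(B_2\setminus\overline{B_1})$ with $\int\omega=1$, and let $\omega_\lambda(y)=(2/\lambda)^3\omega(2y/\lambda)$. Then
\[
\pi_\eps(t,x)=\int R_\eps^\gamma(t,x,y)\,\omega_\lambda(y)\,dy
\]
is an average of $\rho_\eps^\gamma$ at distance of order $\eps$ from the hole. The next proposition compares it with the pressure next to the hole. It holds for every size of $\delta$.

\begin{prop}\label{prop:local}
Let $b\in\Ccal$ and $\zeta\in C_c^\infty(\Omega_T\times Y)$. There are fields $\Phi_\eps$, bounded in $L^\infty(\Omega_T;H^1_0(Y))$, such that $\dv\Phi_\eps-\zeta\,b(R_\eps)\to0$ in $L^2(\Omega_T\times Y)$ and
\begin{equation}\label{local}
\frac1\delta\iiint(R_\eps^\gamma-\pi_\eps)\,b(R_\eps)\,\zeta=\iiint\Sb\nabla V_\eps:\nabla\Phi_\eps+o(1).
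\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Construction.}
Choose $L\ge2$ such that $\zeta$ is supported in $\Omega_T\times D$, where $D=B_L\setminus K$. Let $\bar\zeta$ be the cell average of $\zeta$ in $x$, so that $\bar\zeta\to\zeta$ uniformly. The radial field
\[
\Psi(y)=\frac y{4\pi|y|^3}\int_{B_{|y|}}(\omega-\omega_\lambda)
\]
is smooth and supported in $\{1<|y|<\lambda\}$. It satisfies $\dv\Psi=\omega-\omega_\lambda$ and $|\Psi|+|\nabla\Psi|\le C|y|^{-2}$. Hence
\begin{equation}\label{Psi}
\|\Psi\|_{W^{1,1}}\le C\lambda,\qquad\|\Psi\|_{W^{1,r}}\le C_r\quad\text{for }r>\tfrac32.
\end{equation}
Define
\[
h=\bar\zeta\,b(R_\eps),\qquad c=\int_Dh\,dy,\qquad\Phi_\eps=\Bcal_D(h-c\,\omega)+c\,\Psi.
\]
Then $\dv\Phi_\eps=h-c\,\omega_\lambda$, and $\|\omega_\lambda\|_2\to0$. The functions $h$ and $c$ are uniformly bounded. So $\Phi_\eps(t,x,\cdot)$ satisfies the bounds \eqref{Psi}, for finite $r$, uniformly in $(t,x)$. This proves all assertions except \eqref{local}.

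\emph{Step 2: The time derivative.}
By \eqref{renloc}, $a\,\partial_th=-\dv(hV_\eps)+k$ with
\[
k=b(R_\eps)\big(a\,\partial_t\bar\zeta+V_\eps\cdot\nabla_y\bar\zeta\big)+\bar\zeta\,\big(b(R_\eps)-R_\eps b'(R_\eps)\big)\dv V_\eps.
\]
Both $hV_\eps$ and $k$ are compactly supported in $D$, and $\|hV_\eps\|_6+\|k\|_2\le C(1+d_\eps)$. We have $a\,\partial_tc=\int_Dk$. Applying \eqref{Bog} to time increments gives
\[
|a\,\partial_tc|+\|a\,\partial_t\Bcal_D(h-c\,\omega)\|_6\le C(1+d_\eps).
\]
Since $\kappa'>\frac32$, it follows from \eqref{Psi} that $Z=a\,\partial_t\Phi_\eps$ satisfies
\begin{equation}\label{Zt}
\lambda^{-1}\|Z\|_1+\|Z\|_{\kappa'}+\|Z\|_6\le C(1+d_\eps).
\end{equation}

\emph{Step 3: Testing.}
The field $\Phi_\eps$ is constant in $x$ on each cell and zero for $x$ outside the cells. In $y$ it vanishes on $K$ and outside $B_\lambda$. So $\Phi_\eps=\Ucal\varphi$ for a function $\varphi$ that is supported in the cells and admissible in Lemma~\ref{lem:test}. Multiply \eqref{mom} by $8$ and unfold:
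\begin{align*}
\frac1\delta\iiint R_\eps^\gamma\dv\Phi_\eps={}&\iiint\Sb\nabla V_\eps:\nabla\Phi_\eps-8\int_{\Omega_T}(\rho_\eps f+g)\cdot\varphi\\
&-\eps^3\iiint\big(R_\eps V_\eps\cdot a\,\partial_t\Phi_\eps+R_\eps V_\eps\otimes V_\eps:\nabla\Phi_\eps\big).
\end{align*}
By Lemma~\ref{lem:inert}, Step 1 and \eqref{Zt}, the last line is bounded by $C\eta\int_{\Omega_T}(1+d_\eps^2)\to0$. The force term tends to zero, because $\|\varphi\|_{L^\infty L^3}\le C/\lambda$ by \eqref{unfold}. On the left,
\[
\int R_\eps^\gamma\dv\Phi_\eps\,dy=\int(R_\eps^\gamma-\pi_\eps)\,b(R_\eps)\,\bar\zeta\,dy.
\]
After integration in $x$ we may replace $\bar\zeta$ by $\zeta$, since the other factors are constant on each cell.
\end{proof}

\subsection{Convergence proof}

\begin{proof}[Proof of Theorem~\ref{thm1}{\rm(i)}]
\emph{Step 1: Weak limits.}
By Lemma~\ref{lem:apriori} and \eqref{p12}, a subsequence satisfies $v_\eps\weak u$ and $p_{\eps,2}\weak p$ in $L^2(\Omega_T)$, with $\int_\Omega p=0$. The assertion on $p_{\eps,1}$ holds with $r=s'$. By \eqref{higher}, the fluxes $\rho_\eps v_\eps$ are equi-integrable in $\Omega_T$. The continuity equation and the Arzel\`a--Ascoli theorem give a further subsequence with $\rho_\eps\to\rho$ in $C_w([0,T];L^\gamma(\Omega))$ and $\rho(0)=\rho_0$.

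If $\beta>0$, then $\int_{\Oe}H_\eps(\rho_\eps)\le Cm\to0$ uniformly in time. For each $\theta>0$ we have $|z-\mu_\eps|^\gamma\le\theta+C_\theta H_\eps(z)$. Since $|\Omega\setminus\Oe|\to0$, this gives $\rho_\eps\to\rho_0$ in $L^\infty L^\gamma$.

\emph{Step 2: Strong convergence of the density for $\beta=0$.}
Let $j_\ell$, $\ell\le1$, be a standard even mollifier. For $L\ge1$ choose a nondecreasing $b\in\Ccal$ with $b(z)=z$ on $[0,L]$, and write $b_\eps=b(\rho_\eps)$. For $x\in\Oe$ set
\[
h(t,x)=\int_{\Oe}j_\ell(x-x')\big(b_\eps(t,x)-b_\eps(t,x')\big)\,dx'.
\]
By symmetry,
\begin{equation}\label{sym}
\int_{\Oe}h\,\phi=\frac12\int_{\Oe}\int_{\Oe}j_\ell(x-x')\big(b_\eps(x)-b_\eps(x')\big)\big(\phi(x)-\phi(x')\big)\,dx'dx.
\end{equation}
Thus $\av h=0$. Using an extension operator for $H^1(\Omega)$, we also get $\|h\|_{H^1(\Omega)^*}\le C_L\ell$.

On $\R^3$ we have $h=(j_\ell*\one_{\Oe})\,b_\eps-\one_{\Oe}\,(j_\ell*b_\eps)$, so $|h|\le C_L$. By \eqref{ren}, $\partial_th=\dv G+k$ with $G=-(j_\ell*\one_{\Oe})\,b_\eps v_\eps$ and a function $k$ that vanishes outside $\Oe$. They satisfy $\|G\|_{L^2L^6}+\|k\|_{L^2L^2}\le C_{L,\ell}\,\sigma^{-1}$. Lemma~\ref{lem:Bog} gives
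\[
\sigma\|\nabla\Bcal_\eps h\|_2\le C_L(\ell+\sigma),\qquad\|\Bcal_\eps h\|_3\le\|\Bcal_\eps h\|_2^{1/2}\|\Bcal_\eps h\|_6^{1/2}\le C_L(\ell+\sigma)^{1/2}.
\]
Hence Lemma~\ref{lem:press} yields $\limsup_\eps\int_{\Omega_T}\rho_\eps^\gamma h\le C_L\ell^{1/2}$.

Now take $\phi=\rho_\eps^\gamma$ in \eqref{sym} and use
\[
(b(z)-b(z'))\,(z^\gamma-(z')^\gamma)\ge|\min\{z,L\}-\min\{z',L\}|^{\gamma+1}.
\]
This controls the increments of $\min\{\rho_\eps,L\}$ for $x,x'\in\Oe$. The pairs with exactly one point in $\Oe$ have measure at most $C(\ell+|\Omega\setminus\Oe|)$ with respect to $j_\ell(x-x')\,dx'dx$. Also, $\|\rho_\eps-\min\{\rho_\eps,L\}\|_1\le CL^{1-\gamma}$. By H\"older's inequality,
\[
\limsup_{\eps\to0}\|\rho_\eps-j_\ell*\rho_\eps\|_{L^1((0,T)\times\R^3)}\le C_L\,\ell^{\frac1{2\gamma+2}}+CL^{1-\gamma}.
\]
For fixed $\ell$, Step 1 implies that $j_\ell*\rho_\eps\to j_\ell*\rho$ pointwise and boundedly. Letting $\ell\to0$ and then $L\to\infty$, we obtain $\rho_\eps\to\rho$ in $L^1(\Omega_T)$. By \eqref{higher}, the convergence holds in $L^\gamma(\Omega_T)$. Therefore $p_\eps\to\rho^\gamma-\fint_\Omega\rho^\gamma$ in $L^1(\Omega_T)$, and this limit equals $p$.

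\emph{Step 3: The continuity equation.}
For every $\beta\ge0$, the strong convergence and \eqref{higher} give $\rho_\eps^{\rm lo}\to\rho$ in $L^2(\Omega_T)$ and $\rho_\eps^{\rm hi}v_\eps\to0$ in $L^1(\Omega_T)$. Hence
\begin{equation}\label{flux}
\rho_\eps v_\eps\weak\rho u\quad\text{in }L^1(\Omega_T),
\end{equation}
and \eqref{cont} follows.

\emph{Step 4: The momentum equation.}
Along a further subsequence,
\[
V_\eps\weak V\ \text{ in }L^2(\Omega_T;H^1(B_L))\text{ for all }L,\qquad\nabla V_\eps\weak\nabla V\ \text{ in }L^2(\Omega_T\times\R^3).
\]
Since $\eps/\sigma\to0$, \eqref{Poinc} gives $v_\eps-\bar v_\eps\to0$ in $L^2(\Omega_T)$. So \eqref{SP} implies
\begin{equation}\label{V}
V-u\in L^2(\Omega_T;L^6(\R^3)),\qquad V=0\ \text{ on }\Omega_T\times K.
\end{equation}

Let $w\in\Wcal_\xi^c$ and $\phi\in C_c^\infty(\Omega_T)$. Put $w^\eps=w((\cdot-x_i^\eps)/a)$ in $P_i^\eps$ and $w^\eps=\xi$ elsewhere. For small $\eps$ this field is smooth and divergence free, and it vanishes near the holes. It is uniformly bounded and tends to $\xi$ in measure. Insert $\varphi=\phi w^\eps$ in \eqref{mom}. By \eqref{p12}, the left-hand side is
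\[
\int_{\Omega_T}p_\eps\,w^\eps\cdot\nabla\phi\to\int_{\Omega_T}p\,\xi\cdot\nabla\phi.
\]
Lemmas~\ref{lem:apriori} and \ref{lem:inert} give
\[
|\Ical_\eps(\varphi)|\le C\sigma^4\int_{\Omega_T}\rho_\eps\big(|v_\eps|+|v_\eps|^2\big)+C\eps^3\iiint R_\eps|V_\eps|^2|\nabla w|\le C\eta.
\]
The viscous term equals $\frac18\iiint(\Ucal\phi)\,\Sb\nabla V_\eps:\nabla w+O(\sigma)$. Since $\dv w=0$, we obtain in the limit
\begin{equation}\label{drag}
\frac18\int_Y\nabla V:\nabla w\,dy=F\cdot\xi,\qquad\text{where }F:=\rho f+g-\nabla_xp.
\end{equation}
This holds at first in $\mathcal D'(\Omega_T)$. It shows that $\nabla_xp\in L^2(\Omega_T)$, which completes the proof of (i).
\end{proof}

By density and separability, for almost every $(t,x)$ the identity \eqref{drag} holds simultaneously for all $\xi\in\R^3$ and all $w\in\Wcal_\xi$.

We record two more consequences. The maps $\varphi\mapsto\int(\Ucal\varphi)\,\omega_\lambda\,dy$ are uniformly bounded on $L^1(\Omega)$, and they converge to the identity on $C_c(\Omega)$. As $\rho_\eps^\gamma\to\rho^\gamma$ in $L^1(\Omega_T)$, we get
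\begin{equation}\label{pi}
\pi_\eps\to\rho^\gamma\quad\text{in }L^1(\Omega_T).
\end{equation}
Next, suppose that $R_\eps\to R$ locally in measure in $\Omega_T\times Y$. The functions $b(R_\eps)$ and $R_\eps b'(R_\eps)$ are bounded, so we can pass to the limit in \eqref{renloc}. This gives
\begin{equation}\label{renlim}
\dv_y(b(R)V)=\big(b(R)-Rb'(R)\big)\dv_yV\quad\text{in }\mathcal D'(\Omega_T\times Y),\qquad b\in\Ccal.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}{\rm(ii)}]
Now $\delta\to0$, while the right-hand side of \eqref{local} is bounded. Together with \eqref{pi}, this shows that $(R_\eps^\gamma-\rho^\gamma)\,b(R_\eps)\to0$ in $\mathcal D'(\Omega_T\times Y)$ for all $b\in\Ccal$. By Lemma~\ref{lem:Young}, $R_\eps\to\rho$ locally in measure.

The limit does not depend on $y$, so \eqref{renlim} reduces to $\rho\,b'(\rho)\dv_yV=0$. Taking $b(z)=z$ on $[0,n]$ for $n=1,2,\dots$, we find that $\dv_yV=0$ wherever $\rho>0$.

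By \eqref{V}, for almost every $(t,x)$ with $\rho(t,x)>0$ the field $V(t,x,\cdot)$ belongs to $\Wcal_{u(t,x)}$. By \eqref{drag} with $\xi=0$, it is orthogonal to $\Wcal_0$. Hence it equals $w_{u(t,x)}$. Choosing $w=w_\xi$ in \eqref{drag} gives $\Rcal u\cdot\xi=F\cdot\xi$ for all $\xi$, which is \eqref{law}.

If $\beta>0$, then \eqref{cont} and \eqref{law} are the weak form of \eqref{Darcy}. This is a Neumann problem for $p$ and has a unique mean-free solution. So the whole sequence converges.
\end{proof}

\section{Strong convergence and failure of Darcy's law}\label{sec:sharp}

We now assume the hypotheses of Theorem~\ref{thm2}. It suffices to argue along a subsequence on which $V_\eps$ converges as above. We write $w_u$ and $q_u$ for the functions $w_{u(t,x)}(y)$ and $q_{u(t,x)}(y)$.

\subsection{An energy estimate}

\begin{lem}\label{lem:defect}
With $F$ as in \eqref{drag},
\[
\limsup_{\eps\to0}\frac18\iiint|\nabla V_\eps-\nabla w_u|^2\le\int_{\Omega_T}(\Rcal u-F)\cdot u.
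\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{diss}
\limsup_{\eps\to0}\ \sigma^2\int_{\Omega_T}\Sb\nabla v_\eps:\nabla v_\eps\le\int_{\Omega_T}F\cdot u.
\end{equation}
By \eqref{flux}, the work of the forces converges to $\int_{\Omega_T}(\rho f+g)\cdot u$. If $\beta>0$, then $\Ecal_{\eps0}\to0$, and $\int_{\Omega_T}u\cdot\nabla p=0$ by \eqref{cont}. So \eqref{diss} follows from \eqref{energy}.

Let $\beta=0$. Drop the kinetic energy on the left of \eqref{energy}. The resulting inequality holds at $t=T$, by weak continuity of $\rho_\eps$ and convexity. Conservation of mass and weak lower semicontinuity then bound the left-hand side of \eqref{diss} by
\[
\frac1{\gamma-1}\int_\Omega\big(\rho_0^\gamma-\rho(T)^\gamma\big)+\int_{\Omega_T}(\rho f+g)\cdot u.
\]
Since $\rho$ and $1/\rho$ are bounded, we have $\rho\in L^2(0,T;H^1(\Omega))$ and $\partial_t\rho\in L^2(0,T;H^1(\Omega)^*)$. The chain rule and \eqref{cont} give
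\[
\frac1{\gamma-1}\int_\Omega\big(\rho(T)^\gamma-\rho_0^\gamma\big)=\frac\gamma{\gamma-1}\int_{\Omega_T}\rho u\cdot\nabla\rho^{\gamma-1}=\int_{\Omega_T}u\cdot\nabla p.
\]
This proves \eqref{diss}.

By \eqref{unfold} and \eqref{diss}, $\limsup\frac18\iiint|\nabla V_\eps|^2\le\int_{\Omega_T}F\cdot u$. By \eqref{drag} and \eqref{defR},
\[
\frac18\iiint\nabla V_\eps:\nabla w_u\to\int_{\Omega_T}F\cdot u,\qquad\frac18\iiint|\nabla w_u|^2=\int_{\Omega_T}\Rcal u\cdot u.
\]
Expanding the square gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of {\rm(i)}]
Here $\rho>0$ almost everywhere, so $F=\Rcal u$ by Theorem~\ref{thm1}. Lemma~\ref{lem:defect} shows that $\nabla V_\eps\to\nabla w_u$ in $L^2(\Omega_T\times\R^3)$. Apply \eqref{SP} to $V_\eps-w_u$:
\[
|\bar v_\eps-u|\le C\|\nabla V_\eps-\nabla w_u\|_2+\fint_{\lambda Q}|w_u-u|\,dy\le C\|\nabla V_\eps-\nabla w_u\|_2+C\lambda^{-1/2}|u|.
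\]
Thus $\bar v_\eps\to u$ in $L^2(\Omega_T)$. By \eqref{Poinc}, the same holds for $v_\eps$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose that \eqref{strict} fails. We show that $u=0$.

By Lemma~\ref{lem:defect}, $\nabla V_\eps\to\nabla w_u$ strongly in $L^2(\Omega_T\times\R^3)$, and so $V=w_u$. Hence we may replace $V_\eps$ by $w_u$ in \eqref{local}. Using $\dv_yw_u=0$, the identity \eqref{Stokes} and $\dv\Phi_\eps-\zeta b(R_\eps)\to0$, we obtain
\begin{equation}\label{local2}
\frac1\delta\iiint(R_\eps^\gamma-\pi_\eps)\,b(R_\eps)\,\zeta=\iiint q_u\,b(R_\eps)\,\zeta+o(1)
\end{equation}
for all $b\in\Ccal$ and $\zeta\in C_c^\infty(\Omega_T\times Y)$.

\emph{Case 1: $\beta<2\alpha-3$.}
Then $\delta\to\infty$. Take $b=1$ and $\zeta\ge0$. Since $R_\eps^\gamma\ge0$ and $\pi_\eps$ is bounded in $L^1(\Omega_T)$, the left-hand side of \eqref{local2} is at least $-C/\delta$. Hence $q_{u(t,x)}\ge0$ in $Y$ for almost every $(t,x)$. By the first inequality in \eqref{wake}, $u=0$.

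\emph{Case 2: $\beta=2\alpha-3$.}
Then $\delta=1$. By \eqref{local2}, \eqref{pi} and Lemma~\ref{lem:Young}, $R_\eps\to R=(\rho^\gamma+q_u)^{1/\gamma}$ locally in measure. Since $V=w_u$ is divergence free, \eqref{renlim} gives $\dv_y(b(R)w_u)=0$. Take $b(z)=z^\gamma$ on $[0,n]$ for $n=1,2,\dots$. For fixed $(t,x)$ the function $R$ is locally bounded in $Y$. Therefore, for almost every $(t,x)$,
\[
0=\dv_y(R^\gamma w_u)=w_u\cdot\nabla_yq_u\quad\text{in }Y.
\]
By the second inequality in \eqref{wake}, $u=0$.
\end{proof}

\end{document}
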